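\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathrm T}
\newcommand{\ri}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\II}{\mathbb I}
\newcommand{\bV}{\mathbb V}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
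\DeclareMathOperator{\age}{age}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Phase transitions via graph spaces]{Phase Transitions for Complete Intersections via Graph Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the genus-zero Landau--Ginzburg/Calabi--Yau correspondence of Clader and Ross for complete intersections in weighted projective space, and of their comparison between the negative phase of the gauged linear sigma model and equivariant Gromov--Witten theory. One localization on a graph space shows that the invariants of the model form an over-ruled cone. A cyclic vector identifies that cone, and one Mellin--Barnes integral carries it to the other phase.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z\subset\P(w_1,\dots,w_M)$ be a smooth complete intersection, cut out transversally by polynomials $F_1,\dots,F_N$ of degrees $d_1,\dots,d_N$. The action of $\C^*$ on $\C^{M+N}$ with weights $(w_1,\dots,w_M,-d_1,\dots,-d_N)$ has two GIT quotients,
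\[
X_+=\bigoplus_j\mathcal O_{\P(\vec w)}(-d_j),\qquad X=X_-=\bigoplus_i\mathcal O_{\P(\vec d)}(-w_i),
\]
and both carry the function $W=\sum_jp_jF_j$. Witten's gauged linear sigma model (GLSM) \cite{Witten}, constructed by Fan--Jarvis--Ruan \cite{FJR}, attaches a curve-counting theory to each. For $X_+$ it is the Gromov--Witten (GW) theory of $Z$. Witten predicted that the two theories are analytic continuations of one another when $\sum w_i=\sum d_j$. Clader and Ross \cite{CR} proved this in genus zero under two hypotheses. Writing
\[
M_m=\#\{i: mw_i\in\Z\},\qquad N_m=\#\{j: md_j\in\Z\}\qquad(m\in\Q/\Z),
\]
these are:
\begin{enumerate}
\item[\textbf{(A1)}] every $w_i$ divides every $d_j$;
\item[\textbf{(A2)}] $M_m\geq N_m$ whenever $M_m>0$.
\end{enumerate}
The purpose of this paper is to give a simpler proof of their theorem.

\begin{result}[Clader--Ross; see Theorem \ref{thm:phase}]
If $Z$ is Calabi--Yau and (A1) and (A2) hold, then an explicit symplectic isomorphism and an analytic continuation take the narrow genus-zero GLSM of $(X,W)$ to the ambient genus-zero GW theory of $Z$.
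\end{result}

For hypersurfaces this goes back to Chiodo--Ruan \cite{ChR}, Chiodo--Iritani--Ruan \cite{CIR}, and Lee--Priddis--Shoemaker \cite{LPS}; see also \cite{Sh1}, and \cite{CCF} for a recent preprint on all genera. Complete intersections of equal degrees are treated in \cite{Clader,CR2,Zhao}. For general abelian GLSMs, Shoemaker \cite{Sh2} and Aleshkin--Liu \cite{AL} have computed $I$-functions, and \cite{AL} continues them across walls. The remaining difficulty in Theorem 1 is to control the invariants with arbitrarily many (heavy) marked points. Clader and Ross do so through a second theorem, which we also reprove.

\begin{result}[Clader--Ross; see Theorem \ref{thm:comp}]
For arbitrary weights and degrees, the genus-zero GLSM of $(X,W)$, extended equivariantly for $\T=(\C^*)^N$, has the same Lagrangian cone as the $\T$-equivariant GW theory of $X$.
\end{result}

The proof of Theorem 2 in \cite{CR} expands both theories as sums over $\T$-fixed graphs and characterizes the sums by a recursion. It matches the vertex terms using a twisted form of the wall-crossing of \cite{RR} and two quantum Riemann--Roch theorems. Theorem 1 is then obtained from the crepant transformation theorem \cite{CIJ} and quantum Serre duality, by showing that the poles of their composite cancel in the non-equivariant limit.

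We replace these steps by three short ones. A single $\C^*$-localization shows that the tangent spaces to the GLSM generating function are modules over a ring of differential operators. Such a family of modules is determined by the $I$-function, because the $I$-function is a cyclic vector; this gives Theorem 2. We then set the equivariant parameters to zero \emph{before} changing phase, so that no poles have to be cancelled, and the change of phase becomes a residue computation.

Apart from virtual localization and the standard formalism of genus-zero GW theory, we use two results: the properness of the GLSM moduli spaces (Theorem \ref{thm:proper}) and the mirror theorems for the GW theories of $X$ and $Z$ (Theorem \ref{thm:mirror}). Neither says anything about the values of GLSM invariants. From \cite{CR} we take only definitions.

\subsection{Precise statements of results}

The extended and the narrow GLSM invariants are encoded in formal subspaces $\hat\cL^{X,W}_\T$ and $\hat\cL^{X,W}$. The first is centered at a hypergeometric series $I^{X,W}_\T$, and the second at its non-equivariant limit. The equivariant GW theory of $X$ and the ambient GW theory of $Z$ are encoded in Givental's cones $\cL^X_\T$ and $\cL^Z$. All four are defined in Section \ref{sec:cones}.

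\begin{theorem}\label{thm:comp}
The formal subspace $\hat\cL_\T^{X,W}$ is the formal germ of $\cL^X_\T$ at $I_\T^{X,W}$.
\end{theorem}

As in \cite{CR,CIJ}, cones are continued analytically by continuing $I$-functions that determine them. We use \emph{complete slices} (Definition \ref{def:ruled}). These are families $\II(Q,x)$, formal in auxiliary variables $x$, from which the entire cone is recovered as the set of points $z\sum_\mu c_\mu(z)\,\partial\II/\partial x_\mu$. The divisor equation moves such a slice within its cone to $y^{h/z}\II(yQ,x)$, where $h$ is the divisor class. Specializing the Novikov variable to $Q=1$ leaves $y^{h/z}\II(y,x)$.

\begin{theorem}\label{thm:phase}
Assume (A1), (A2), and $\sum w_i=\sum d_j=:\delta$. Let $\cH^W$ be the narrow state space and $\cH^Z$ the ambient cohomology of $Z$. Then $\hat\cL^{X,W}$ is a germ of an over-ruled Lagrangian cone $\cL^{X,W}$, and there is a $\C[z^{\pm1}]$-linear symplectic isomorphism $\bV:\cH^W[z^{\pm1}]\to\cH^Z[z^{\pm1}]$ such that
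\[
\bV(\cL^{X,W})=\cL^Z
\]
after setting $Q=1$ and continuing analytically. Precisely, the two cones have complete slices $\II^W(Q,x)$ and $\II^Z(Q,x)$, whose Taylor coefficients in $x$ converge for large and for small $|Q|$ respectively, and
\begin{equation}\label{eq:main}
\bV\big(\tilde y^{\,h/z}\,\II^W(\tilde y,x)\big)=\ri^N\,y^{h/z}\,\II^Z(y,x),\qquad \tilde y=e^{\pi\ri\delta}y,
\end{equation}
after continuation through the sector $-2\pi<\arg y<0$.
\end{theorem}

\subsection{Plan of the paper}

Section \ref{sec:setup} defines the invariants. Section \ref{sec:cones} defines the cones and gives a criterion for a formal subspace to be over-ruled, which is verified for the GLSM in Section \ref{sec:loc}. Theorem \ref{thm:comp} is proved in Section \ref{sec:char}, and Theorem \ref{thm:phase} in Section \ref{sec:phase}.

\subsection{Acknowledgments}

The tools used here have earlier sources. Polynomiality on graph spaces is due to Givental \cite{G1}. It was developed for quasimaps in \cite{CFK,CCK}, whose Birkhoff factorization argument underlies Lemma \ref{lem:ruled}, and graph spaces were brought to Landau--Ginzburg theory in \cite{RR,CR2}. Uniqueness from a cyclic vector is the idea behind the reconstruction theorem of Hertling--Manin \cite{HM}. GLSM $I$-functions are obtained as derivatives of toric ones in \cite{LPS,Sh2}. The twist at broad markings in Lemma \ref{lem:limit} appears in \cite{CIR,CR2}, and the use of narrow cohomology on both sides of the wall in \cite{Sh1}. The description of the continuation by a Gamma class and a window of characters is that of \cite{HHP,CIR,CIJ,AL}. What this paper adds is the observation that polynomiality, applied to the whole GLSM at once, combines with cyclicity to determine all of its genus-zero invariants.

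\section{Definitions and Setup}\label{sec:setup}

\subsection{State space}

As in \cite{CR}, the $w_i$ and $d_j$ are positive integers with no common factor. Put $d=\mathrm{lcm}(d_1,\dots,d_N)$ and $Y=\P(\vec d)\subset X$. The torus $\T$ scales the coordinates $p_1,\dots,p_N$ of $Y$. Let $h$ be the equivariant first Chern class of the line bundle given by the character of weight one. The coordinates of $\C^{M+N}$ then have Chern roots
\[
w_ih\qquad\text{and}\qquad v_j=-d_j(h+\alpha_j),
\]
where $\alpha_1,\dots,\alpha_N$ are the equivariant parameters.

The sector $X_{(m)}$ of the inertia stack is a vector bundle over $Y_{(m)}=\P(d_j:md_j\in\Z)$, with Euler class $e_m=\prod_{i:\,mw_i\in\Z}w_ih$. The extended state space is
\[
\cH=H^*_{CR,\T}(X)=\bigoplus_m H^*_\T(Y_{(m)}),\qquad H^*_\T(Y_{(m)})=\C[\alpha,h]\Big/\Big(\prod_{j:\,md_j\in\Z}v_j\Big).
\]
We write $\one_{(m)}$ for the unit of the $m$th summand, which is zero if the sector is empty, and $\one=\one_{(0)}$. The pairing is $(\phi,\phi')=\sum_m\int_{Y_{(m)}}\phi_m\phi'_{-m}/e_m$. Dual bases are denoted $\{\Phi_\mu\}$ and $\{\Phi^\mu\}$.

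Call $m$ \emph{broad} if $M_m>0$ and \emph{narrow} if $M_m=0<N_m$. The narrow state space is $\cH^W=\bigoplus_{m\text{ narrow}}H^*(Y_{(m)})$.

\subsection{Moduli space and correlators}

Let $\cQ_{n,\beta}$ be the stack parametrizing a genus-zero prestable orbifold curve $(C;q_1,\dots,q_n)$, a line bundle $L$ of degree $\beta\in\frac1d\Z$ on which the isotropy groups act faithfully, and sections
\[
p_j\in H^0(C,L^{-d_j}\otimes\omega_{\log}),\qquad j=1,\dots,N,
\]
subject to two conditions. First, the common zeros of the $p_j$, called basepoints, are finite in number and avoid the special points. Second, every component is \emph{stable}: it has at least two special points, and $L$ has negative degree on it if it has exactly two.

\begin{theorem}[Fan--Jarvis--Ruan {\cite[Theorem 1.1.1]{FJR}}, for $\epsilon=0+$]\label{thm:proper}
The stack $\cQ_{n,\beta}$ is a proper Deligne--Mumford stack.
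\end{theorem}

On each component some $p_j$ is nonzero, so $\cQ_{n,\beta}$ is empty unless $\beta\leq n-2$. It is also empty for $n=1$, and for $n=2$, $\beta=0$.

We write $\pi$ for the universal curve and again $L$ for the universal bundle. The complex $R\pi_*\bigoplus_j(L^{-d_j}\otimes\omega_{\log})$ defines a virtual class. Since $\omega_{\log}$ is trivial at the markings, $p$ defines evaluation maps to the rigidified inertia stack of $Y$; we use the conventions of \cite{AGV}. With $\psi_l$ the cotangent classes of the coarse curve, the extended correlators are
\[
\langle\phi_1\psi^{a_1},\dots,\phi_n\psi^{a_n}\rangle^{X,W,\T}_{n,\beta}
=\int_{[\cQ_{n,\beta}]^\vir}\frac{\prod_l\ev_l^*(\phi_l)\,\psi_l^{a_l}}{e_\T\big(\bigoplus_iR\pi_*L^{w_i}\big)} .
\]
Under (A1), narrow insertions force $R^0\pi_*L^{w_i}=0$, as we check in Lemma \ref{lem:limit}. The narrow correlators are then the non-equivariant integrals against $e(\bigoplus_iR^1\pi_*L^{w_i})\cap[\cQ_{n,\beta}]^\vir$.

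\subsection{Coefficients}\label{sec:coeff}

Put $\lambda=\alpha_1$ and $\Bbbk=\C(\alpha_2-\lambda,\dots,\alpha_N-\lambda)$. The subgroup $\{(t^{d_1},\dots,t^{d_N})\}\subset\T$ acts trivially on $Y$ and on the moduli spaces, because its action is undone by rescaling $L$. Hence $c_1(L)+\lambda$, the $v_j$, the $\psi_l$, and the virtual classes involve only the differences $\alpha_j-\lambda$. The inverse Euler class above is a Laurent series in $\lambda^{-1}$ whose coefficients are non-localized equivariant classes. We therefore work over
\[
R=\Bbbk((z^{-1}))((\lambda^{-1}))((Q^{-1/d})).
\]
Nothing is lost by this expansion. The series to be compared have coefficients in $\C(\alpha)\otimes_\Bbbk\Bbbk((z^{-1}))$, where the expansion is injective and respects powers of $z$.

In the narrow theory we take $R=\C[z^{\pm1}]((Q^{-1/d}))$, and for $Z$ we take $R=\C[z^{\pm1}]((Q^{1/d}))$. In every case $R=R^+\oplus R^-$, according to nonnegative and negative powers of $z$, and the elements free of $z$ form a field $K\cong R^+/zR^+$.

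We adjoin auxiliary formal variables freely, without changing notation. An element is \emph{small} if it vanishes when they are set to zero.

\section{Gromov--Witten Theory and Lagrangian Cones}\label{sec:cones}

Throughout, our cones differ from those of \cite{CR} by the substitution $z\mapsto-z$, which saves signs and does not affect the statements.

\subsection{Formal subspaces}

Let $\V=\V^+\oplus\V^-$ be a state space tensored with $R$. Set
\[
\langle f,g\rangle=(f(z),g(-z)),\qquad D=h+zQ\frac{\partial}{\partial Q}.
\]
Up to sign, Givental's symplectic form is the $z^{-1}$-coefficient of $\langle f,g\rangle$.

A \emph{formal subspace} is given by a power series
\[
\bff(\bt)\in\bff(0)+\bt+\V^-
\]
in the coordinates of $\bt=\sum t_k^\mu\Phi_\mu z^k\in\V^+$. Its points are the values of $\bff$ at small $\bt$. Write $\partial_\mu=\partial/\partial t^\mu_0$, and define a matrix $S=S(\bt)=1+O(z^{-1})$ and a module $\cT=\cT_\bt$ by
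\[
S\Phi_\mu=\partial_\mu\bff,\qquad\cT=S\V^+ .
\]
In all our examples $S(0)$ is the identity plus terms of positive order in the Novikov variable. Thus $S$ is invertible and
\begin{equation}\label{eq:split}
\V=\cT\oplus\V^-.
\end{equation}
In particular $\cT$ determines $S$, since $S\Phi_\mu$ is the only element of $\cT$ in $\Phi_\mu+\V^-$.

\begin{definition}\label{def:ruled}
A formal subspace is \emph{over-ruled} if
\begin{enumerate}[(i)]
\item $\cT$ is isotropic and contains $\bff/z$ and all first derivatives of $\bff$;
\item for small $\bt$ and small $c\in\V^+$, there is a small $\bt'$ with $\bff(\bt')=\bff(\bt)+zS(\bt)c$ and $S(\bt')=S(\bt)$.
\end{enumerate}
It is then a germ of the Lagrangian cone $\bigcup_\bt z\cT_\bt$. A \emph{complete slice} is a family $\II(x)=\bff(\bt(x))$, with $\bt(0)=0$, whose derivatives $\partial\II/\partial x_\mu$ at $x=0$ form an $R^+$-basis of $\cT_0$.
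\end{definition}

\begin{lemma}\label{lem:slice}
If $\II(x)$ is a complete slice of an over-ruled subspace, then every $\cT_\bt$ is the $R^+$-span of the $\partial\II/\partial x_\mu$ at some small value of $x$.
\end{lemma}

\begin{proof}
The derivatives form a basis of $\cT_{\bt(x)}$, since they do so at $x=0$. By (ii), for small $c_\mu\in R^+$ the point $\II(x)+z\sum c_\mu\,\partial\II/\partial x_\mu$ lies on the subspace and has this same tangent space. The projection of this point to $\V^+$ is a function of $(x,c)$, and its linear part is the projection of $\sum(x_\mu+zc_\mu)\,\partial\II/\partial x_\mu(0)$. That linear map is bijective by \eqref{eq:split}. By the formal inverse function theorem, every point of the subspace is obtained.
\end{proof}

\begin{lemma}\label{lem:ruled}
Put $J=\bff/z$. Suppose that
\begin{equation}\label{eq:poly}
\langle PJ,J\rangle\in R^+\quad\text{for every monomial $P$ in the operators $D$ and $z\,\partial/\partial t_k^\mu$.}
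\end{equation}
Then the subspace is over-ruled, and these operators preserve $\cT$.
\end{lemma}

\begin{proof}
We have $zQ\partial_Q\langle f,g\rangle=\langle Df,g\rangle-\langle f,Dg\rangle$, and similarly for $z\,\partial/\partial t^\mu_k$. So \eqref{eq:poly} gives $\langle PJ,P'J\rangle\in R^+$ for any two monomials. Note that $S\Phi_\mu=z\partial_\mu J$ has the form $P'J$.

Use \eqref{eq:split} to write $PJ=f+g$ with $f\in\cT$ and $g\in\V^-$. Then $\langle g,S\Phi_\mu\rangle$ lies in $R^+\cap R^-=0$ for every $\mu$, so $g=0$. Thus $\cT$ is the $R^+$-span of all the $PJ$. This proves (i) and the last assertion.

For (ii), let $\nu(\bt)$ be the projection of $zS(\bt)c$ to $\V^+$, regarded as a vector field. Both $\partial_\nu\bff$ and $zSc$ lie in $\cT$ and project to $\nu$, so they are equal. Therefore
\[
\partial_\nu(S\Phi_\mu)=z\partial_\mu(Sc)-\partial_{\partial_\mu\nu}\bff\in\cT\cap\V^-=0.
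\]
Along the formal flow of $\nu$, then, $S$ is constant and $\bff$ has constant velocity $zSc$. Take $\bt'$ to be the image of $\bt$ at time one.
\end{proof}

\subsection{Gromov--Witten cones}

We recall the standard description of these cones \cite{G2,Tseng}. For $\tau\in\cH$, let $\star$ be the equivariant quantum product of $X$ at $\tau$, and let
\[
S^X(\tau)\phi=\phi+\sum_{n,\beta,\mu}\frac{Q^\beta}{n!}\Big\langle\phi,\tau^n,\frac{\Phi_\mu}{z-\psi}\Big\rangle^{X,\T}_{0,n+2,\beta}\Phi^\mu .
\]
Here $\beta\leq0$ is the degree of $h$. The topological recursion relations, the divisor equation, and the string equation give
\begin{equation}\label{eq:qde}
z\partial_\phi S^X=S^X\circ(\phi\,\star),\qquad DS^X=S^X\circ(h\,\star),\qquad S^X(\tau)\one=\one+\tau/z+O(z^{-2}).
\end{equation}
The cone is $\cL^X_\T=\bigcup_\tau zS^X(\tau)\V^+$, where $\tau$ has coefficients in $K$ and is $O(Q^{-1/d})$ up to a small term. By \eqref{eq:qde}, the operator $D$ preserves $S^X(\tau)\V^+$ even when $\tau$ depends on $Q$.

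Under (A1), the cone $\cL^Z$ is defined in the same way from the ambient cohomology $\cH^Z$; see \cite{Iritani}. Its germ at a point of the form $z\one+O(Q^{1/d})$ is an over-ruled formal subspace \cite{G2}.

To state the mirror theorems, put
\[
[u]_c=\frac{\prod_{b\in c+\Z,\ b\leq c}(u+bz)}{\prod_{b\in c+\Z,\ b\leq0}(u+bz)}\qquad(c\in\Q).
\]
Choose a finite, possibly empty, collection of pairs $(m^\mu,c^\mu)\in\Q/\Z\times\Q_{\geq0}^M$ such that $d_jm^\mu\in\Z$ for all $j$, $c_i^\mu\equiv w_im^\mu$ modulo $\Z$ for all $i$, and $c^\mu_i=0$ for some $i$. For a multi-index $k=(k_\mu)$, write $m(k)=\sum k_\mu m^\mu$ and $c(k)=\sum k_\mu c^\mu$. In the sums below, $\beta$ runs over $\frac1d\Z$.

\begin{theorem}[Coates--Corti--Iritani--Tseng]\label{thm:mirror}\leavevmode
\begin{enumerate}[(a)]
\item \cite[Theorem 31]{CCIT1} The following series lies on $\cL^X_\T$:
\[
\II^X=z\sum_k\sum_{\beta\leq0}\frac{x^kQ^\beta}{k!\,z^{|k|}}\,\frac{\one_{(m(k)-\beta)}}{\prod_i[w_ih]_{w_i\beta-c_i(k)}\prod_j[v_j]_{-d_j\beta}}.
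\]
\item \cite{CCIT2,Coates} Under (A1), the following series lies on $\cL^Z$:
\[
\II^Z=z\sum_k\sum_{\beta\geq0}\frac{x^kQ^\beta}{k!\,z^{|k|}}\,\frac{\prod_j[d_jh]_{d_j\beta}}{\prod_i[w_ih]_{w_i\beta-c_i(k)}}\,\one_{(m(k)-\beta)}.
\]
\end{enumerate}
\end{theorem}

These are the $S$-extended $I$-functions for the lattice points $\sum_ic_i^\mu b_i$, where $b_1,\dots,b_M$ are the ray vectors of the first $M$ coordinates. When $N=1$, the vector of the coordinate $p_1$ is a further extension vector in (a), with variable $Q^{-1/d}$. In (b), hypothesis (A1) makes the bundles $\mathcal O(d_j)$ convex.

\subsection{Formal subspaces in the GLSM}

Apply the operator $\prod_j(-d_j)(D+\alpha_j)$ to $\II^X$. It multiplies the terms of degree $\beta$ by $\prod_j(v_j-d_j\beta z)$, and so it kills those of degree zero. Since $D$ preserves each $S^X(\tau)\V^+$, we obtain
\begin{equation}\label{eq:IW}
\II^W_\T:=z\sum_k\sum_{\beta<0}\frac{x^kQ^\beta}{k!\,z^{|k|}}\,\frac{\one_{(m(k)-\beta)}}{\prod_i[w_ih]_{w_i\beta-c_i(k)}\prod_j[v_j]_{-d_j\beta-1}}\ \in\ \cL^X_\T .
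\end{equation}
At $x=0$ this is the GLSM $I$-function of \cite{CR}:
\begin{equation}\label{eq:I}
I^{X,W}_\T=z\sum_{a>0}Q^{-a}\,\frac{\prod_i\prod_{0\leq b<aw_i,\ b\equiv aw_i}(w_ih-bz)}{\prod_j\prod_{0<b<ad_j,\ b\equiv ad_j}(v_j+bz)}\,\one_{(a)} .
\end{equation}
The formal subspace $\hat\cL^{X,W}_\T$ is given by
\[
\bff_\T(\bt)=I^{X,W}_\T+\bt(z)+\sum_{n,\beta,\mu}\frac{Q^\beta}{n!}\Big\langle\bt(-\psi)^n,\frac{\Phi_\mu}{z-\psi}\Big\rangle^{X,W,\T}_{n+1,\beta}\Phi^\mu .
\]
The narrow subspace $\hat\cL^{X,W}$ is given by the analogous series $\bff_W$, formed from $I^{X,W}_\T|_{\alpha=0}$, the narrow correlators, and dual bases of $\cH^W$.

\section{Localization in the GLSM}\label{sec:loc}

In this section we verify \eqref{eq:poly} for $\bff_\T$.

\subsection{The graph space}

Let $\cG_{n,\beta}$ parametrize the same data as $\cQ_{n,\beta}$, together with a degree-one map $\varphi:C\to\P^1$. Stability is imposed on every component except the one, $C_0$, that dominates $\P^1$. The virtual class is defined by the same complex as before, relative to the smooth Artin stack of data $(C,q_l,L,\varphi)$.

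\begin{lemma}\label{lem:graph}
The stack $\cG_{n,\beta}$ is a proper Deligne--Mumford stack.
\end{lemma}

\begin{proof}
For distinct points $y=(y_0,y_1,y_2,y_3)$ of $\P^1$, let $\cG^y\subset\cG_{n,\beta}$ be the open substack where no special point or basepoint lies over any $y_k$. Choose a rational function $f$ on $\P^1$ with divisor $3y_0-y_1-y_2-y_3$. Marking $y_1,y_2,y_3$ and replacing $p$ by $fp$ identifies $\cG^y$ with a locally closed substack of $\cQ_{n+3,\beta}$; the map $\varphi$ is recovered from the three new markings.

Any two points of $\cG_{n,\beta}$ lie in a common $\cG^y$, and the action map $\mathrm{PGL}_2\times\cG^y\to\cG_{n,\beta}$ is surjective. So $\cG_{n,\beta}$ is Deligne--Mumford, separated, and of finite type.

It remains to extend a family given over the generic point of a discrete valuation ring. In the generic $C_0$, consider the special points and the zeros of those $p_j$ that do not vanish identically there. Choose $y$ away from the specializations of these finitely many points. By Theorem \ref{thm:proper}, after a finite base change the family has an extension $(C',L',p')$ in $\cQ_{n+3,\beta}$, and its last three markings extend $\varphi$.

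We claim that no subcurve $E$ of the special fiber is contracted to any $y_k$. A maximal such $E$ contains none of the first $n$ markings. By stability, $k\neq0$ and $E$ is a chain of components with two special points each. Thus every $L'^{-d_j}\otimes\omega_{\log}$ has positive degree on every component of $E$. Choose $j$ such that $p_j'$ is not identically zero on the component $C_0$ of the special fiber. By the choice of $y$, the divisor of $p'_j$ is supported on $E$ in a neighborhood of $E$. It is effective and meets each component of $E$ positively. This contradicts the negative definiteness of the intersection form on the exceptional curve $E$, and proves the claim.

Vanishing to order three along $y_0$ persists in the limit. So we may divide $p'$ by $f$ and forget the last three markings, which gives the required extension.
\end{proof}

\subsection{Polynomiality}

\begin{proposition}\label{prop:poly}
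The series $\bff_\T$ satisfies \eqref{eq:poly}.
\end{proposition}

\begin{proof}
Let $\C^*$ act on $\P^1$ with tangent weight $z$ at $0$. The coordinate $\zeta$ at $0$ has weight $-z$, and the equivariant class $[0]$ restricts to $z$ at $0$ and to zero at $\infty$. On $\cG_{n,\beta}$ put $\kappa=\pi_*(c_1(L)\cup\varphi^*[0])$. For a formal variable $\sigma$ and a second copy $\bu$ of the variables $\bt$, consider
\begin{equation}\label{eq:graph}
\sum_{n,\beta}\frac{Q^\beta}{n!}\int_{[\cG_{n,\beta}]^\vir}\frac{e^{\sigma\kappa}\,\prod_{l=1}^n\big(\ev_l^*\bt(-\psi_l)+\varphi(q_l)^*[0]\;\ev_l^*\bu(-\psi_l)\big)}{e_{\T\times\C^*}\big(\bigoplus_iR\pi_*L^{w_i}\big)} .
\end{equation}
Expand in $\lambda^{-1}$ as in Section \ref{sec:coeff}. Each coefficient is the integral of a non-localized class over a proper stack, so no negative power of $z$ occurs. We show by virtual $\C^*$-localization \cite{GP,CKL} that \eqref{eq:graph} equals
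\[
\big\langle e^{\sigma D+z\partial_\bu}J,\,J\big\rangle,\qquad J=\bff_\T/z .
\]
Expanding in $\sigma$ and $\bu$ then gives \eqref{eq:poly}.

\emph{Fixed loci.} At a fixed point, the special points and basepoints of $C_0$ lie at $0$ and $\infty$. Away from these two points, $d\zeta/\zeta$ trivializes $\omega_{\log}$ invariantly, and $p$ is an invariant map $\C^*\to Y$. Such a map is a point of a sector $Y_{(m)}$, where $m$ records the monodromy. The end at $0$ has one of three types, and we assign it a degree $\beta_0$.
\begin{enumerate}[(a)]
\item The point $0$ is not special. In an equivariant frame of $L$ we have $p_j=\gamma_j\zeta^{ad_j}\,d\zeta/\zeta$, with $[\gamma]\in Y_{(m)}$ and $a\equiv m$. Regularity of $p$ at $0$ means exactly that $a>0$. The fiber $L|_0$ has class $h-az$. Put $\beta_0=-a$.
\item The point $0$ is a marking. Put $\beta_0=0$.
\item The point $0$ is a node, at which a curve from $\cQ_{n_0+1,\beta_0}$ is attached.
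\end{enumerate}
In types (b) and (c) the fiber $L|_0$ has class $h$, since $0$ is not a basepoint. The end at $\infty$ is described in the same way, with $-m$ and $-z$ in place of $m$ and $z$. The fixed locus is the fiber product over $Y_{(m)}$ of the data at the two ends. On it, $\beta=\beta_0+\beta_\infty$ and $\kappa=h+\beta_0z$.

\emph{The component $C_0$.} Count the bundles $L^{w_i}$ as part of the virtual tangent space. That space is then the sum of the deformations of $(C,q_l,\varphi)$ and of $R\Gamma(C,\mathcal E)$, where
\[
\mathcal E=\sum_iL^{w_i}+\sum_jL^{-d_j}\otimes\omega_{\log}-\mathcal O .
\]
Take one of the $M+N$ line bundles here, and let $u$ be the corresponding Chern root $w_ih$ or $v_j$. Its monomial sections over $\C^*\subset C_0$ have weights $u+bz$, with $b$ running over a coset of $\Z$. Those regular at $0$ are the ones with $b\leq b_0$, where
\[
b_0=\begin{cases}w_i\beta_0\ \text{ or }\ -d_j\beta_0-1,\text{ respectively,}&\text{in type (a),}\\ 0&\text{in types (b) and (c).}\end{cases}
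\]
Those regular at $\infty$ are the ones with $b\geq-b_\infty$, with $b_\infty$ defined likewise. By the \v Cech complex, the weights of $R\Gamma(C_0,-)$ are
\[
\{b=0\}+\big(\{b\leq b_0\}-\{b\leq0\}\big)+\big(\{b\geq-b_\infty\}-\{b\geq0\}\big).
\]
The terms with $b=0$, together with $-\mathcal O$, add up to $TX_{(m)}$. They produce $\int_{Y_{(m)}}e_m^{-1}$, which is the pairing. The middle term has Euler class $[u]_{b_0}$ in type (a) and $1$ otherwise. The last term is its analogue at $\infty$. So each fixed locus contributes the pairing of a factor from $0$ with a factor from $\infty$.

\emph{The factor from $0$.} First set $\sigma=0$ and $\bu=0$. In type (a), the factor is the $Q^{\beta_0}$-term of $I_\T^{X,W}/z$, by \eqref{eq:IW}. In type (b), moving the marking has weight $z$ and $\psi=-z$, so the factor is $\bt(z)/z$.

In type (c), the bundle $\omega_{\log}$ restricts to that of the attached curve. The normalization sequence therefore adds the virtual tangent space of that curve and subtracts $TX_{(m)}$. Moving the node has weight $z$. Smoothing it has weight $(z-\psi)/r$, where $r$ is its order. This $r$ cancels, as usual \cite{AGV}, because the gluing takes place over the rigidification of $Y_{(m)}$, over which $Y_{(m)}$ has degree $1/r$. After the markings are distributed between the two ends, the factor is
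\[
\frac1z\sum_\mu\frac{Q^{\beta_0}}{n_0!}\Big\langle\bt(-\psi)^{n_0},\frac{\Phi_\mu}{z-\psi}\Big\rangle^{X,W,\T}_{n_0+1,\beta_0}\Phi^\mu .
\]

The three types sum to $J(z)$, and those at $\infty$ sum to $J(-z)$. Restoring $\bu$ and $\sigma$ changes only the factor from $0$. It replaces each $t^\mu_k$ by $t^\mu_k+zu^\mu_k$ and multiplies by $e^{\sigma(h+\beta_0z)}$, which is the action of $e^{\sigma D+z\partial_\bu}$.
\end{proof}

\section{Formal subspace characterization}\label{sec:char}

By Proposition \ref{prop:poly} and Lemma \ref{lem:ruled}, the subspace $\hat\cL_\T^{X,W}$ is over-ruled and $D$ preserves its tangent spaces. We first show that this determines the tangent space at the center. Put $J_0=I^{X,W}_\T/z$.

\begin{lemma}\label{lem:cyclic}
Let $U=1+O(Q^{-1/d})$ be a matrix over $R$ such that $U\V^+$ contains $J_0$ and is preserved by $D$. Then $U\V^+=\sum_{l\geq0}R^+D^lJ_0$.
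\end{lemma}

\begin{proof}
For $0<a\leq1$ with $N_a>0$, put
\[
\Pi_a=\prod_j\ \prod_{l\in\Z,\ 0<l<ad_j}\big(-d_j(D+\alpha_j)-lz\big).
\]
This operator multiplies the $Q^{-a'}$-term of $J_0$ by $\prod_{j,l}(v_j+(a'd_j-l)z)$. For $a'<a$, the product contains $\prod_{j:\,a'd_j\in\Z}v_j$, which vanishes on that sector. For $a'=a$, it is the denominator in \eqref{eq:I}. Hence, for $0\leq l<N_a$,
\[
g_{a,l}:=D^lQ^a\Pi_aJ_0=h^l\prod_{i,b}(w_ih-bz)\,\one_{(a)}+O(Q^{-1/d}),
\]
where the product is the numerator in \eqref{eq:I}. Each factor $w_ih-bz$ has leading term $-w_i\lambda$, so it is invertible over $R^+$. The vectors $U^{-1}g_{a,l}$ lie in $\V^+$ and have the same $Q^0$-terms as the $g_{a,l}$. They therefore form a basis of $\V^+$, and the $g_{a,l}$ form a basis of $U\V^+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

Restrict the matrix $S$ of $\bff_\T$ to $t=\sum t_0^\mu\Phi_\mu$, and define $\tau(t)$ by
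\[
S(t)\one=\one+\tau(t)/z+O(z^{-2}).
\]
We prove that $S(t)=S^X(\tau(t))$ and that $t\mapsto\tau(t)$ is invertible.

\emph{The center.} By \eqref{eq:IW}, we have $J_0\in S^X(\tau_0)\V^+$ for some $\tau_0=O(Q^{-1/d})$. For any such $\tau_0$, Lemma \ref{lem:cyclic} applies to both $S^X(\tau_0)$ and $S(0)$. So these matrices span the same module, and they are equal by \eqref{eq:split}. By \eqref{eq:qde}, $\tau_0=\tau(0)$.

\emph{The connection matrices.} Put $S'(t)=S^X(\tau(t))$. Lemma \ref{lem:ruled} gives
\[
z\partial_\mu S=SA_\mu,\qquad DS=SB,
\]
with $A_\mu$ and $B$ matrices over $R^+$. They are free of $z$, because $S=1+O(z^{-1})$. By \eqref{eq:qde}, the matrix $S'$ satisfies the same equations with $A'_\mu=(\partial_\mu\tau)\,\star$ and $B'=(h+Q\partial_Q\tau)\,\star$.

The matrix $B(0)=B'(0)$ is that of $D$ acting on the $K$-vector space $\cT_0/z\cT_0$. By Lemma \ref{lem:cyclic} it has a cyclic vector, so its centralizer is commutative. This centralizer contains every operator $\phi\,\star$ at $\tau_0$. It follows that
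\begin{equation}\label{eq:cent}
[C,B(0)]=0\ \text{ and }\ C\one=0\quad\Longrightarrow\quad C=0,
\end{equation}
since then $C\phi=C(\phi\star\one)=\phi\star C\one=0$ for all $\phi$.

\emph{Induction on the order in $t$.} Write $S^{-1}S'=1+\sum_{l\geq1}E_lz^{-l}$. The definition of $\tau$ gives $E_1\one=0$, and the differential equations give
\[
\partial_\mu E_{l+1}=E_lA'_\mu-A_\mu E_l\quad(l\geq1),\qquad Q\partial_QE_2=E_1B'-BE_1 .
\]
Suppose that all $E_l$ vanish to order $n$ in $t$; this holds for $n=1$. By the first equation, $E_2,E_3,\dots$ vanish to order $n+1$. By the second, the degree-$n$ part of $E_1$ commutes with $B(0)$, so it vanishes by \eqref{eq:cent}. Hence $S=S'$, and $A_\mu=A'_\mu$.

\emph{Conclusion.} Write $\bff_\T(t)=zS(t)v$ with $v\in\V^+$. Differentiating gives $\Phi_\mu=A_\mu v+z\partial_\mu v$, so $\Phi_\mu=(\partial_\mu\tau)\star v|_{z=0}$. The $\partial_\mu\tau$ are therefore linearly independent at $t=0$, and $t\mapsto\tau(t)$ is an isomorphism onto the formal neighborhood of $\tau_0$.

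The family $\bff_\T(t)$ is a complete slice. By Lemma \ref{lem:slice}, every point of $\hat\cL^{X,W}_\T$ lies in some $zS(t)\V^+=zS^X(\tau(t))\V^+\subset\cL^X_\T$. Conversely, suppose that $g\in zS^X(\tau)\V^+$ differs from $I^{X,W}_\T$ by a small element. The first step shows that $\tau-\tau(0)$ is small, so $\tau=\tau(t)$ for a small $t$. Then $g=\bff_\T(t)+zS(t)c$ with $c$ small, and $g\in\hat\cL^{X,W}_\T$ by Definition \ref{def:ruled}(ii). \qed

\section{Phase transitions}\label{sec:phase}

From now on we assume (A1), (A2), and $\sum w_i=\sum d_j=\delta$.

\subsection{Notation}

For broad $m$ we have $N_m=N\leq M_m$. The non-equivariant Chen--Ruan cohomologies of $X_\pm$ and the ambient cohomology of $Z$ are
\[
\cH_+=\bigoplus_m\C[h]/(h^{M_m}),\qquad\cH_-=\bigoplus_m\C[h]/(h^{N_m}),\qquad\cH^Z=\bigoplus_{m\text{ broad}}\C[h]/(h^{M_m-N}).
\]
Multiplication by $\varepsilon=\prod_j(-d_jh)$ identifies $\cH^Z$ with $h^N\cH_+$.

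In Theorem \ref{thm:mirror}, take one variable $x_\mu$ for each basis vector $h^l\one_{(m)}$ of $\cH^Z$. Set $m^\mu=m$. Let $c^\mu_i=1$ for $l$ of the indices $i$ with $mw_i\in\Z$, and let $c^\mu_i$ be the fractional part $\langle mw_i\rangle$ for all other $i$. Then
\begin{equation}\label{eq:lead}
\partial\II^Z/\partial x_\mu\big|_{x=0}=(\text{nonzero constant})\cdot h^l\one_{(m)}+O(Q^{1/d}).
\end{equation}
With the same data, put $\II^W=\II^W_\T|_{\alpha=0}$.

\subsection{The narrow cone}

\begin{lemma}\label{lem:limit}
The subspace $\hat\cL^{X,W}$ is over-ruled, its tangent spaces are preserved by $D$, and it contains $\II^W$.
\end{lemma}

\begin{proof}
Let $\cH^c=\bigoplus_me_mH^*_\T(Y_{(m)})\subset\cH$, with $\alpha$ not inverted. By (A2), the class $e_m$ vanishes at $\alpha=0$ when $m$ is broad. So setting $\alpha=0$ maps $\cH^c$ onto $\cH^W$, and the pairing on $\cH^c$ is polynomial in $\alpha$ and specializes to that of $\cH^W$. The series $\II^W_\T$ has coefficients in $\cH^c$, because $1/[w_ih]_c$ is divisible by $w_ih$ when $c$ is a negative integer. We claim:
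\begin{equation}\label{eq:limit}
\text{if $\bt$ has coefficients in $\cH^c$, so does $\bff_\T(\bt)$, and }\ \bff_\T(\bt)|_{\alpha=0}=\bff_W(\bt|_{\alpha=0}).
\end{equation}

Suppose that a section $s$ of $L^{w_i}$ vanishes at all markings but at most one. Then $s^{d_j/w_i}p_j$ is a section of $\omega_{\log}$ with at most one pole at the markings. In genus zero it must vanish. This holds for every $j$, so $s=0$. Note that $s$ vanishes automatically at narrow markings.

Twisting the bundles $L^{w_i}$ down by a marking $q_l$ in the sector $m$ multiplies $e_\T^{-1}(\bigoplus_iR\pi_*L^{w_i})$ by $\ev_l^*e_m$. In a correlator of $\bff_\T(\bt)$, we can therefore absorb the factors $e_m$ of the first $n$ insertions by twisting at $q_1,\dots,q_n$. By the previous paragraph, the inverse Euler class becomes the Euler class of a vector bundle. So the correlator is polynomial in $\alpha$, if we take for $\{\Phi_\mu\}$ the monomial basis of $\cH$. The dual classes $\Phi^\mu$ lie in $\cH^c$, which gives the first half of \eqref{eq:limit}.

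If $\Phi_\mu$ is broad, then $\Phi^\mu$ vanishes at $\alpha=0$. If $\Phi_\mu$ is narrow and some $q_l$ is broad, we may leave $q_l$ untwisted and still have a vector bundle; the remaining factor $\ev_l^*e_m$ vanishes at $\alpha=0$. Only the narrow correlators survive, and \eqref{eq:limit} follows.

By \eqref{eq:limit}, property \eqref{eq:poly} passes from $\bff_\T$ to $\bff_W$, so Lemma \ref{lem:ruled} applies. By \eqref{eq:IW} and Theorem \ref{thm:comp}, we have $\II^W_\T=\bff_\T(\bt)$, where $\bt$ is the projection of $\II^W_\T-I^{X,W}_\T$ to $\V^+$. This $\bt$ has coefficients in $\cH^c$, so $\II^W=\bff_W(\bt|_{\alpha=0})$.
\end{proof}

\subsection{The symplectomorphism}

Write $(\rho_1,\dots,\rho_{M+N})=(\vec w,-\vec d)$. Since $\sum\rho_l=0$, the number $\age(m)=\sum_l\langle\rho_lm\rangle$ is an integer. Define
\[
\Gamma_m(h,z)=z^{-\age(m)}\prod_l\Gamma\big(1-\langle\rho_lm\rangle+\rho_lh/z\big),\qquad\xi_m=e^{2\pi\ri(h/z-m)},
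\]
\[
P_+(\xi)=\prod_i(\xi^{w_i}-1),\qquad P_-(\xi)=\prod_j(\xi^{d_j}-1).
\]
Both $P_+$ and $P_-$ have degree $\delta$. At $e^{-2\pi\ri m}$ they vanish to orders $M_m$ and $N_m$ respectively. By the Chinese remainder theorem, the formula
\[
\Psi_\pm(\phi)=\sum_m\Gamma_m(h,z)\,\phi(\xi_m)\,\one_{(m)}
\]
defines isomorphisms from the polynomials $\phi\in\C[z^{\pm1}][\xi]$ of degree less than $\delta$ onto $\cH_\pm[z^{\pm1}]$.

Consider those $\phi$ that vanish to order at least $N$ at $e^{-2\pi\ri m}$ for every broad $m$. They correspond under $\Psi_-$ to $\cH^W[z^{\pm1}]$, and under $\Psi_+$ to $h^N\cH_+[z^{\pm1}]$. We may therefore define an isomorphism
\[
\bV=\ri^N\,e^{-\pi\ri\delta h/z}\,\varepsilon^{-1}\,\Psi_+\Psi_-^{-1}:\ \cH^W[z^{\pm1}]\longrightarrow\cH^Z[z^{\pm1}].
\]

\begin{lemma}\label{lem:sympl}
The map $\bV$ preserves $\langle-,-\rangle$. In particular, it is symplectic.
\end{lemma}

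\begin{proof}
Put $f_l=\langle\rho_lm\rangle$. The number of nonzero $f_l$ is $\age(m)+\age(-m)$. The reflection formula and the relation $\sum\rho_l=0$ give
\[
\frac{\Gamma_m(h,z)\,\Gamma_{-m}(h,-z)}{\prod_{l:\,f_l=0}\rho_lh}
=\frac{(-1)^{\age(m)}}{z^{M+N}}\prod_l\frac{\pi}{\sin\pi(\rho_lh/z-f_l)}
=\frac{(2\pi\ri/z)^{M+N}}{\prod_l(\xi_m^{\rho_l}-1)} .
\]
Let $\phi,\phi'\in\C[\xi]$ be two of the polynomials considered above. Multiply this expression by $\phi(\xi_m)\phi'(\xi_m^{-1})\,dh$, and call its residue at $h=0$ $r_m$. Up to a factor independent of $m$, it is the residue at $\xi=e^{-2\pi\ri m}$ of
\[
\frac{\xi^{\delta-1}\,\phi(\xi)\,\phi'(\xi^{-1})}{P_+(\xi)P_-(\xi)}\,d\xi .
\]
This form is regular at $0$ and $\infty$, because $\phi$ and $\phi'$ have degree less than $\delta$. Hence $\sum_mr_m=0$.

Integration over the sectors of $Y$ and $Z$ is given by
\[
\int_{Y_{(m)}}g=-\Res_{h=0}\frac{g\,dh}{\prod_{j:\,md_j\in\Z}(-d_jh)},\qquad
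\int_{Z_{(m)}}g=(-1)^N\Res_{h=0}\frac{\varepsilon\,g\,dh}{\prod_{i:\,mw_i\in\Z}w_ih}.
\]
The first formula gives $\langle\Psi_-\phi,\Psi_-\phi'\rangle=-\sum_{m\text{ narrow}}r_m$. The second gives $\langle\bV\Psi_-\phi,\bV\Psi_-\phi'\rangle=\sum_{m\text{ broad}}r_m$, since the exponentials cancel and $\ri^{2N}=(-1)^N$. These two sums are equal.
\end{proof}

\subsection{Analytic continuation}

\begin{lemma}\label{lem:barnes}
Put $y_*=\prod w_i^{w_i}/\prod d_j^{d_j}$. The Taylor coefficients in $x$ of $\II^Z(y,x)$ converge for $|y|<y_*$, those of $\II^W(\tilde y,x)$ converge for $|y|>y_*$, and \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Fix $k$, and write $c_i=c_i(k)$. Define an entire function $\Theta$ and two series $g_\pm$, with values in $\cH_\pm[z^{\pm1}]$, by
\[
\Theta(s)=\frac{\tilde y^{\,s}}{\prod_i\Gamma(1+w_is-c_i)\prod_j\Gamma(-d_js)},\qquad
g_\pm=\sum_\beta\Gamma_{m(k)-\beta}\,\Theta(\beta+h/z)\,\one_{(m(k)-\beta)} .
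\]
The sum is over $\beta\geq0$ for $g_+$ and over $\beta<0$ for $g_-$. We have the elementary identities
\[
\frac1{[u]_c}=z^{-c-\langle-c\rangle}\,\frac{\Gamma(1-\langle-c\rangle+u/z)}{\Gamma(1+c+u/z)},\qquad
\frac1{[-u]_{-n-1}}=(-1)^{n+1}u\,[u]_n\quad(n\in\Z_{\geq0}).
\]
They show that, up to the common factor $z^{1+N-|k|+\sum c_i}/k!$, the series $g_-$ and $g_+$ are the $x^k$-coefficients of
\[
\tilde y^{\,h/z}\,\II^W(\tilde y,x)\qquad\text{and}\qquad\varepsilon\,e^{\pi\ri\delta h/z}\,y^{h/z}\,\II^Z(y,x).
\]
So it suffices to find one polynomial $\phi$, holomorphic in $y$ on the sector, with $\Psi_+\phi=g_+$ for $|y|<y_*$ and $\Psi_-\phi=g_-$ for $|y|>y_*$. Put $\eta=e^{2\pi\ri(s-m(k))}$ and
\[
\phi(\xi)=\frac1{2\pi\ri}\int\Theta(s)\left(\frac{P_+(\xi)}{P_+(\eta)}-\frac{P_-(\xi)}{P_-(\eta)}\right)\frac{d\eta}{\xi-\eta},
\]
where $s$ runs downward along the line $\operatorname{Re}s=-\frac1{2d}$. The integrand is a polynomial in $\xi$ of degree less than $\delta$. Its coefficients have the form $\Theta(s)\,b(\eta)\,ds/(P_+(\eta)P_-(\eta))$, with $b$ in the span of $\eta,\dots,\eta^\delta$, and their poles lie in $\frac1d\Z$.

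\emph{Convergence.} By the reflection formula, up to nonzero constants,
\[
\frac{\Theta(s)}{P_-(\eta)}=y^s\,\frac{\prod_j\Gamma(1+d_js)}{\prod_i\Gamma(1+w_is-c_i)},\qquad
\frac{\Theta(s)}{P_+(\eta)}=y^s\,\frac{\prod_i\Gamma(c_i-w_is)}{\prod_j\Gamma(-d_js)} .
\]
The first is holomorphic on and to the right of the contour, and the second on and to the left. By Stirling's formula and $\sum w_i=\sum d_j$, each is bounded on its half-plane by $|(y/y_*)^s|$ times a polynomial in $|s|$. On the lines $\operatorname{Re}s\in\frac1{2d}+\frac1d\Z$, the functions $b(\eta)/P_\pm(\eta)$ are uniformly $O(\min(1,|\eta|))$. On these lines the integrand is therefore bounded by a polynomial in $|s|$ times
\[
|y/y_*|^{\operatorname{Re}s}\,e^{-\theta|\operatorname{Im}s|},\qquad\theta=\min(-\arg y,\ 2\pi+\arg y)>0 .
\]
The same bound holds between the lines when $|\operatorname{Im}s|\geq1$. So $\phi$ is holomorphic on the sector. For $|y|<y_*$ it is the convergent sum of the residues at $\beta\geq0$. For $|y|>y_*$ it is minus the convergent sum of the residues at $\beta<0$.

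\emph{Residues.} Near $s=\beta$, regard $\Theta$ as a function of the local coordinate $\eta$, and let $\eta_0$ be the value of $\eta$ at $\beta$. If $\beta\geq0$, then $\Theta/P_-$ is regular there. So the residue is $P_+(\xi)$ times the principal part of $\Theta/P_+$ at $\eta_0$, evaluated at $\xi$. Modulo $P_+$, this polynomial agrees with $\Theta$ at $\eta_0$ and with zero at the other roots. Since $\eta=\xi_{m(k)-\beta}$ at $s=\beta+h/z$, its image under $\Psi_+$ is the $\beta$-term of $g_+$.

If $\beta<0$, then $\Theta/P_+$ is regular. The same argument shows that $\Psi_-$ takes the residue to minus the $\beta$-term of $g_-$. Thus $\Psi_\pm\phi=g_\pm$ in the respective regions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phase}}

Given Theorem \ref{thm:mirror}(b) and Lemmas \ref{lem:limit}, \ref{lem:sympl}, and \ref{lem:barnes}, it remains to show that the slices $\II^Z$ and $\II^W$ are complete. Let $\Delta^Z$ and $\Delta^W$ be the determinants of their matrices of first derivatives at $x=0$, in the monomial bases.

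Give $z$ and $h$ degree one, $Q$ degree zero, and $\one_{(m)}$ degree $\age(m)$. By the Calabi--Yau condition, each $\partial\II^Z/\partial x_\mu|_{x=0}$ is homogeneous. So $\Delta^Z$ is a power of $z$ times a series in $Q$. By \eqref{eq:lead}, it is nonzero and free of $z$.

The determinant of $\bV$ is a unit of $\C[z^{\pm1}]$, and $\det\bV(z)\det\bV(-z)$ is constant by Lemma \ref{lem:sympl}. So $\det\bV$ is constant. Since $y^{h/z}$ is unipotent, \eqref{eq:main} shows that $\Delta^W$ is also nonzero and free of $z$.

For either slice, the matrix of derivatives is $S(0)v$ for a matrix $v$ over $R^+$. As $\det S(0)\in1+R^-$, we get
\[
\det v\in R^+\cap(\Delta+R^-)=\{\Delta\},
\]
and $\Delta$ is a unit of $K$. Both slices are therefore complete. By Lemma \ref{lem:slice}, each cone is swept out by $z$ times the span of the derivatives of its slice. Differentiating \eqref{eq:main} in $x$ shows that $\bV$ matches these spans, and so $\bV(\cL^{X,W})=\cL^Z$. \qed

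\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber, and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{AL} K.~Aleshkin and C.-C.~M.~Liu, \emph{Higgs--Coulomb correspondence and wall-crossing in abelian GLSMs}, arXiv:2301.01266.

\bibitem{CCF} H.-L.~Chang, Q.~Chao, and H.~Fan, \emph{The all-genus LG/CY correspondence for Fermat hypersurfaces and diagonal quotients}, arXiv:2612.35375.

\bibitem{CKL} H.-L.~Chang, Y.-H.~Kiem, and J.~Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine, and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

\bibitem{CIR} A.~Chiodo, H.~Iritani, and Y.~Ruan, \emph{Landau--Ginzburg/Calabi--Yau correspondence, global mirror symmetry and Orlov equivalence}, Publ. Math. IH\'ES 119 (2014).

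\bibitem{ChR} A.~Chiodo and Y.~Ruan, \emph{Landau--Ginzburg/Calabi--Yau correspondence for quintic three-folds via symplectic transformations}, Invent. Math. 182 (2010).

\bibitem{CFK} I.~Ciocan-Fontanine and B.~Kim, \emph{Wall-crossing in genus zero quasimap theory and mirror maps}, Algebr. Geom. 1 (2014).

\bibitem{Clader} E.~Clader, \emph{Landau--Ginzburg/Calabi--Yau correspondence for the complete intersections $X_{3,3}$ and $X_{2,2,2,2}$}, arXiv:1301.5530.

\bibitem{CR} E.~Clader and D.~Ross, \emph{Sigma models and phase transitions for complete intersections}, arXiv:1511.02027.

\bibitem{CR2} E.~Clader and D.~Ross, \emph{Wall-crossing in genus-zero hybrid theory}, arXiv:1806.08442.

\bibitem{Coates} T.~Coates, \emph{The quantum Lefschetz principle for vector bundles as a map between Givental cones}, arXiv:1405.2893.

\bibitem{CCIT1} T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015), 1878--1912.

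\bibitem{CCIT2} T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng, \emph{Some applications of the mirror theorem for toric stacks}, Adv. Theor. Math. Phys. 23 (2019); arXiv:1401.2611.

\bibitem{CIJ} T.~Coates, H.~Iritani, and Y.~Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, Adv. Math. 329 (2018).

\bibitem{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. 22 (2018); arXiv:1506.02109.

\bibitem{G1} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

\bibitem{G2} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in Frobenius Manifolds, Vieweg, 2004.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{HHP} M.~Herbst, K.~Hori, and D.~Page, \emph{Phases of $N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

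\bibitem{HM} C.~Hertling and Yu.~Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, in Frobenius Manifolds, Vieweg, 2004.

\bibitem{Iritani} H.~Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).

\bibitem{LPS} Y.-P.~Lee, N.~Priddis, and M.~Shoemaker, \emph{A proof of the Landau--Ginzburg/Calabi--Yau correspondence via the crepant transformation conjecture}, arXiv:1410.5503.

\bibitem{RR} D.~Ross and Y.~Ruan, \emph{Wall-crossing in genus zero Landau--Ginzburg theory}, arXiv:1402.6688.

\bibitem{Sh1} M.~Shoemaker, \emph{Integral transforms and quantum correspondences}, arXiv:1811.01879.

\bibitem{Sh2} M.~Shoemaker, \emph{Towards a mirror theorem for GLSMs}, arXiv:2108.12360.

\bibitem{Tseng} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem{Witten} E.~Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B 403 (1993), 159--222.

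\bibitem{Zhao} Y.~Zhao, \emph{Landau--Ginzburg/Calabi--Yau correspondence for a complete intersection via matrix factorizations}, arXiv:1903.07544.

\end{thebibliography}

\end{document}
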